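\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Partial Trace Ideals And Torsion In Differentials: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

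\begin{document}

\begin{abstract}
S.~Maitra proved Berger's conjecture for complete one-dimensional domains over a
perfect field whose module of differentials maps onto an ideal of small colength.
We give a short proof of this theorem, valid in all characteristics, which only
counts lengths and generators. It yields a stronger bound. We also obtain a
criterion for torsion in terms of the trace ideal of the module of differentials.
\end{abstract}

\maketitle

\section*{Introduction}

A conjecture of R.~W.~Berger \cite{Be63} predicts that a reduced curve singularity
$R$ over a perfect field $k$ can be detected by torsion: unless $R$ is regular, the
universally finite module of differentials $\Omega_{R/k}$ should not be
torsion-free.

The conjecture has been confirmed under hypotheses on the grading \cite{Sch}, the
embedding dimension \cite{He}, the multiplicity \cite{Gu}, the conductor
\cite{CGW,HMM} and the valuations of the generators \cite{MM}. The older results are
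surveyed in \cite{Be94}.

For a complete domain $R$, Maitra \cite{Ma22} approached the problem through the
number
\[
\h(\Omega_{R/k})=\min\{\lambda(R/\phi(\Omega_{R/k}))\mid
\phi\in\operatorname{Hom}_R(\Omega_{R/k},R)\},
\]
where $\lambda$ denotes length. An image which attains this minimum is called a
\textit{partial trace ideal}. The invariant has since been studied for other modules
\cite{Ma,DK}, and \cite{Ma} extends the torsion criterion of \cite{Ma22} to modules
of rank one. Our purpose is to give an elementary proof of that criterion
\cite[Theorem 4.7]{Ma22}, which reads as follows (see Theorem~\ref{main}).

\begin{theoremx}[Maitra]\label{A}
Let $k$ be a perfect field, let $S=k[[X_1,\dots,X_n]]$ with $n\geq2$, and let $\n$
be its maximal ideal. Let $R=S/I$ be a one-dimensional domain with
$I\subseteq\n^{s+1}$ for some $s\geq1$. If
\[
\h(\Omega_{R/k})<\binom{n+s}{s}\frac{s}{s+1},
\]
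then $\Omega_{R/k}$ has nonzero torsion.
\end{theoremx}

Write $\m$ for the maximal ideal of $R$. The proof in \cite{Ma22} first shows that,
in the absence of torsion, a partial trace ideal $J$ lies in $\m^s$. It then
determines $\dim_k\Tor_1^R(\m^s,k)$ by means of Eagon--Northcott complexes over $S$
and over its associated graded ring, and compares this number with
$\dim_k\Tor_1^R(J,k)$.

We keep the first step, which takes three lines, and dispense with the homological
part. For $s\geq2$ it suffices to note that $J$ has $n$ generators, so that its
image in $R/\m^{s+1}$ has length at most $n$. This already gives a bound at least as
good as the one in Theorem~\ref{A}. For $s=1$ we compare the numbers of generators
of $\m J$ and $\m^2$.

A second look at the first step gives the following refinement (see
Theorem~\ref{trace}). Here $\tr_R(\Omega_{R/k})$ is the sum of the images of all
homomorphisms $\Omega_{R/k}\to R$.

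\begin{theoremx}\label{B}
Let $R$, $n$ and $s$ be as in Theorem~\ref{A}, and assume that $s=1$ or that
$2s\neq0$ in $k$. If $\tr_R(\Omega_{R/k})\not\subseteq\m^{s+1}$, then $\Omega_{R/k}$
has nonzero torsion. This applies in particular when
$\h(\Omega_{R/k})<\binom{n+s}{s}$.
\end{theoremx}

Thus the factor $\frac{s}{s+1}$ can be removed in characteristic zero.
Theorem~\ref{B} also extends the conductor criterion of Huneke, Maitra and Mukundan
\cite[Theorem 3.1]{HMM} (see Corollary~\ref{conductor}).

Section~\ref{prelim} fixes the notation. Section~\ref{proof} contains the proof of
Theorem~\ref{A}. Section~\ref{refine}, which is not needed for that proof, treats
Theorem~\ref{B}. We end with an observation and a question. Numbered references to
\cite{Ma22} follow its arXiv version.

\section{Preliminaries}\label{prelim}

The hypotheses on $k$, $S$, $I$, $n$ and $s$ in Theorem~\ref{A} remain in force
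throughout. We write $x_i$ for the image of $X_i$ in $R$ and $\partial_i$ for
$\partial/\partial X_i$. For a finitely generated $R$-module $M$, we let
$\mu(M)=\lambda(M/\m M)$ be its minimal number of generators and $\tau(M)$ its
torsion submodule. Since $I\subseteq\n^{s+1}$, we have
\begin{equation}\label{length}
R/\m^{s+1}=S/\n^{s+1},\qquad \lambda(R/\m^{s+1})=\binom{n+s}{s}.
\end{equation}

\begin{definition}
Let $F$ be the free $R$-module with basis $e_1,\dots,e_n$, and let $U$ be the
submodule generated by the elements $df=\sum_i(\partial_if)e_i$ with $f\in I$. Then
$\Omega=\Omega_{R/k}$ is the module $F/U$. The class of $e_i$ is denoted by $dx_i$.
\end{definition}

Differentiation lowers the order of a power series by at most one. Hence
\begin{equation}\label{U}
U\subseteq\m^sF.
\end{equation}

\begin{remark}\label{rank}
It is standard that $\Omega$ has rank one \cite{Ku}. Thus $\h(\Omega)$ is finite, and
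\textit{if $\tau(\Omega)=0$, then every nonzero homomorphism $\Omega\to R$ is
injective.}

Our arguments rest only on the inequality $\operatorname{rank}\Omega\leq1$, and we
recall its proof. For $i\neq j$, the ring $R$ is finite over $k[[x_i]]$, so $x_j$
has a monic minimal polynomial $g\in k[[X_i]][X_j]$. The derivatives $\partial_ig$
and $\partial_jg$ have smaller degree in $X_j$ than $g$. If both vanished in $R$,
both would be zero. This is impossible in characteristic $0$, and in characteristic
$p$ it would make $g$ a $p$th power, as $k$ is perfect. So $dg$ is a nontrivial
relation between $dx_i$ and $dx_j$. Any two of the generators of $\Omega$ are
therefore linearly dependent.
\end{remark}

\section{Counting Generators: Proof Of The Main Theorem}\label{proof}

We need three short lemmas. The first, together with its proof by Koszul relations,
is due to Maitra \cite[Lemma 4.4]{Ma22}.

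\begin{lemma}\label{koszul}
Let $\phi:\Omega\to R$ be an injective homomorphism and put $y_i=\phi(dx_i)$. Then
$y_ie_j-y_je_i\in U$ for all $i,j$, and $\phi(\Omega)\subseteq\m^s$.
\end{lemma}

\begin{proof}
The map $\phi$ kills $y_i\,dx_j-y_j\,dx_i$, so this element is zero, which is the
first claim. Given $i$, choose $j\neq i$. By \eqref{U}, the coefficient $y_i$ of
$e_j$ lies in $\m^s$.
\end{proof}

The other two lemmas are used only for the case $s=1$.

\begin{lemma}\label{lower}
We have $\mu(\m\Omega)\geq\mu(\m^2)+\binom n2$.
\end{lemma}

\begin{proof}
Let $q$ be the dimension of the $k$-vector space of quadratic parts of elements of
$I$. Then $\mu(\m^2)=\binom{n+1}{2}-q$. The space $\m F/\m^2F$ has dimension $n^2$,
and $\m\Omega/\m^2\Omega$ is its quotient by the span of the classes of the $df$ with
$f\in I$. The class of $df$ is a linear function of the quadratic part of $f$, so
this span has dimension at most $q$. Hence
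$\mu(\m\Omega)\geq n^2-q=\mu(\m^2)+\binom n2$.
\end{proof}

\begin{lemma}\label{upper}
Let $N\subseteq M$ be finitely generated $R$-modules with $\lambda(M/N)$ finite. Then
$\mu(N)\leq\mu(M)+(n-1)\lambda(M/N)$.
\end{lemma}

\begin{proof}
The rule $(u_1,\dots,u_n)\mapsto\sum x_iu_i$ maps $(M/N)^n$ onto $\m M/\m N$.
Computing $\lambda(M/\m N)$ in two ways, we get
\[
\lambda(M/N)+\mu(N)=\mu(M)+\lambda(\m M/\m N)\leq\mu(M)+n\lambda(M/N).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{A} in a sharper, contrapositive form.

\begin{theorem}\label{main}
Suppose that $\tau(\Omega)=0$. Then
\[
(a)\quad \h(\Omega)\geq\binom{n+s}{s}-n,
\qquad\qquad
(b)\quad \h(\Omega)\geq\frac n2+1.
\]
Consequently $\h(\Omega)\geq\binom{n+s}{s}\frac{s}{s+1}$.
\end{theorem}

\begin{proof}
Put $h=\h(\Omega)$ and choose an image $J$ of $\Omega$ in $R$ with $\lambda(R/J)=h$.
By Remark~\ref{rank} and Lemma~\ref{koszul}, $J\cong\Omega$ and
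$\m J\subseteq\m^{s+1}$. Since $\lambda(R/\m J)=h+\mu(J)\leq h+n$, formula
\eqref{length} gives
\begin{equation}\label{key}
0\leq\lambda(\m^{s+1}/\m J)\leq h+n-\binom{n+s}{s}.
\end{equation}
This proves $(a)$.

For $(b)$ we may take $s=1$. Then \eqref{key} says that
$\lambda(\m^2/\m J)\leq h-1$. As $\m J\cong\m\Omega$, Lemmas~\ref{lower} and
\ref{upper} yield
\[
\binom n2\leq\mu(\m J)-\mu(\m^2)\leq(n-1)(h-1).
\]
Dividing by $n-1$ proves $(b)$.

For $s=1$ the last assertion is $h\geq\frac{n+1}2$, which follows from $(b)$. For
$s\geq2$ it follows from $(a)$, because
\[
\frac1{s+1}\binom{n+s}{s}=\prod_{i=1}^s\frac{n+i}{i+1}
\geq\frac{(n+1)(n+2)}6=n+\frac{(n-1)(n-2)}6\geq n.\qedhere
\]
\end{proof}

\begin{remark}
For $s\geq2$, the bound $(a)$ is strictly larger than the bound of Theorem~\ref{A}
unless $n=s=2$. The bound $(b)$ can also be extracted from
\cite[Remark 4.8(b)]{Ma22}. Lemma~\ref{upper} is a standard estimate, and it takes
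the place of the bound on $\Tor_1$ in \cite[Lemma 4.6]{Ma22}. Counts of low-order
differentials similar to Lemma~\ref{lower} were made in characteristic zero by
G\"uttes \cite{Gu}; see \cite[Lemma 3 and Proposition 4]{Be94}.
\end{remark}

\section{A Refinement Using The Trace Ideal}\label{refine}

We now read the relations of Lemma~\ref{koszul} modulo $\m^{s+1}$. Testing torsion
elements in an Artinian quotient is a method that goes back to Scheja \cite{Sch}; see
also \cite{CGW} and \cite[Section 3]{HMM}. The additional ingredient here is the
symmetry of second derivatives.

\begin{theorem}\label{trace}
Assume that $s=1$ or that $2s\neq0$ in $k$. If $\tau(\Omega)=0$, then
$\tr_R(\Omega)\subseteq\m^{s+1}$, and hence $\h(\Omega)\geq\binom{n+s}{s}$.
\end{theorem}

\begin{proof}
The case $n=2$ does not occur, as is well known. Indeed, $I$ is then principal, so
$U$ is a cyclic submodule of $\m F$, and it is nonzero by Remark~\ref{rank}. Thus
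$\Omega$ has projective dimension one. By the Auslander--Buchsbaum formula it has
depth zero, so $\tau(\Omega)\neq0$.

Let $n\geq3$, and let $\phi:\Omega\to R$ be nonzero, hence injective. By
Lemma~\ref{koszul} and \eqref{length}, each $y_i=\phi(dx_i)$ is represented modulo
$\m^{s+1}$ by a unique form $Y_i$ of degree $s$. We must show that every $Y_i$ is
zero.

Modulo $\m^{s+1}F$, every element of $U$ equals $dG$ for some form $G$ of degree
$s+1$. Fix $i\neq j$ and apply this to $y_ie_j-y_je_i$. By \eqref{length}, we obtain
equalities of forms
\[
\partial_jG=Y_i,\qquad \partial_iG=-Y_j,\qquad \partial_lG=0\quad(l\neq i,j).
\]
Since partial derivatives commute, $\partial_iY_i=-\partial_jY_j$ and
$\partial_lY_i=0$ for $l\neq i,j$. Now let $j$ vary. As $n\geq3$, we conclude that
\[
\partial_lY_i=0\quad\text{and}\quad\partial_iY_i=-\partial_lY_l
\qquad\text{whenever } l\neq i.
\]

Suppose that $2s\neq0$ in $k$. For distinct $i,j,l$ we have
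$\partial_iY_i=-\partial_jY_j=\partial_lY_l=-\partial_iY_i$, so $\partial_iY_i=0$.
Euler's identity then gives $sY_i=\sum_lX_l\partial_lY_i=0$, whence $Y_i=0$.

Suppose that $s=1$. Then $Y_i=c_iX_i$ with $c_i\in k$, and $c_i=-c_l$ for $l\neq i$.
If one $c_i$ is nonzero, then all are, and $\phi(\Omega)=\m$ by Nakayama's lemma.
This gives $\h(\Omega)\leq1$, contrary to Theorem~\ref{main}$(b)$.

The bound on $\h(\Omega)$ now follows from \eqref{length}.
\end{proof}

Let $\overline R$ be the normalization of $R$, which is a discrete valuation ring,
and let $\cC=R:\overline R$ be the conductor. For $s=1$ and $k$ algebraically closed
of characteristic zero, the next statement is \cite[Theorem 3.1]{HMM}.

\begin{corollary}\label{conductor}
Assume that $s=1$ or that $2s\neq0$ in $k$. If $\cC\not\subseteq\m^{s+1}$, then
$\tau(\Omega)\neq0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{trace}, it is enough to recall why $\cC\subseteq\tr_R(\Omega)$. Take
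a nonzero $\phi:\Omega\to R$ and an element $y\in\phi(\Omega)$ of least valuation.
For $c\in\cC$, the map $(c/y)\phi$ takes values in $c\overline R\subseteq R$, and $c$
is one of its values.
\end{proof}

\begin{example}
Let $R=\mathbb C[[t^9,t^{14}+t^{15},t^{17},t^{29}]]$. The computations reported in
\cite[Example 5.5]{Ma22} give $\h(\Omega)=15$ and $t^{29}\in\tr_R(\Omega)$. For
$s=1$, Theorem~\ref{A} would require $\h(\Omega)<5/2$. However, the only valuations
below $31$ that occur in $\m^2$ are $18$, $23$, $26$, $27$ and $28$. So
$t^{29}\notin\m^2$, and Theorem~\ref{B} shows that $\Omega$ has torsion.
\end{example}

\section*{Conclusion}

\begin{enumerate}
\item The hypotheses that $k$ is perfect and that $R$ is a one-dimensional domain
enter Section~\ref{proof} only through Remark~\ref{rank}. The same argument gives the
bounds $(a)$ and $(b)$ for $\lambda(R/J)$ over any field and for any ideal
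$I\subseteq\n^{s+1}$, provided that $n\geq2$ and $J\cong\Omega$ is an ideal of finite
colength.

\item Does Theorem~\ref{trace} remain true when $s\geq2$ and the characteristic of
$k$ divides $2s$? In that case we have proved only the bounds of Theorem~\ref{main}.
\end{enumerate}

\end{document}
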